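\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{On the Foia\c{s}--Str\u{a}til\u{a} problem for independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Foia\c{s}--Str\u{a}til\u{a} theorem does not extend
from Kronecker sets to independent sets: there is a mixing,
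non-Gaussian stationary process whose spectral measure is carried by
$K\cup-K$ with $K$ compact and independent. In fact, the whole maximal
spectral type of a typical automorphism, of a typical mixing
automorphism and of a typical flow is carried by the symmetrization
of a set of algebraically independent numbers. We also prove that the
theorem does hold for all compact independent sets if the process has
finite moments of all orders.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be $\Z$ or $\R$, with dual group $\widehat G$ equal to
$\T=\R/\Z$ or $\R$, and let $\cT=(T_g)_{g\in G}$ be a
measure-preserving action of $G$ on a non-atomic standard probability
space $(X,\mu)$. A real function $f\in L^2(X,\mu)$ defines a
stationary process $(f\circ T_g)_{g\in G}$, whose covariance is the
Fourier transform of the spectral measure $\sigma_f$. A set
$E\subset\widehat G$ is {\em independent} if a relation
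$k_1x_1+\dots+k_mx_m=0$, with distinct $x_i\in E$ and $k_i\in\Z$,
forces all $k_i$ to vanish. We write $\widetilde E=E\cup-E$. The basic
examples of independent sets are {\em Kronecker sets}, that is,
compact sets on which the characters are uniformly dense among the
continuous unimodular functions. In general $\sigma_f$ says little
about the law of the process, but on such sets it determines the law.

\begin{theorem}[\cite{FS}, see also \cite{CFS}]\label{t:FS}
If $\cT$ is ergodic, $K$ is a Kronecker set, and $\sigma_f$ is
continuous and concentrated on $\widetilde K$, then the process
$(f\circ T_g)$ is Gaussian.
\end{theorem}

Measures which force Gaussianity in this way are called FS measures.
Further examples were given by Lema\'nczyk and Parreau \cite{LP}. The
closest predecessor of the present note is the following result of
Parreau.

\begin{theorem}[\cite{Pa}]\label{t:Pa}
Let $\cT$ be ergodic, let $K$ be compact and independent, and let
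$\sigma_f$ be continuous and concentrated on $\widetilde K$. If $K$ is
a Helson set,\footnote{That is, every continuous function on $K$ is
the restriction of the Fourier transform of an element of $L^1(G)$.}
or if the moments of $f$ satisfy Carleman's condition, then $f$ is
Gaussian.
\end{theorem}

This leads to the problem of whether independence alone is enough:
\begin{equation}\label{problem}
\text{Does Theorem~\ref{t:FS} hold for every compact independent set $K$?}
\end{equation}
The problem is left open in \cite{Pa}, where a positive answer is
regarded as unlikely. One reason for interest in it is that
independent sets, unlike Helson sets, can carry measures whose Fourier
transform vanishes at infinity \cite{Ru}. They were therefore the
natural candidates in Thouvenot's question on mixing FS measures, see
\cite{KL}. We show that the answer to \eqref{problem} is negative,
even for mixing processes.

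\begin{theorem}\label{t:counter}
There exist a mixing automorphism $T$, a compact independent set
$K\subset\T$ and a real function $f\in L^2\setminus L^4$ such that
$\sigma_f$ is continuous and concentrated on $\widetilde K$. In
particular, $f$ is not Gaussian. Every centered real stationary
sequence of finite positive variance is a limit, in finite-dimensional
distributions, of sequences $(f\circ T^n)$ of this kind.

The answer to \eqref{problem} is also negative for $G=\R$.
\end{theorem}

We deduce this from a statement on typical\footnote{A property is
{\em typical} if it holds on a residual set. The topologies are
recalled in Section~\ref{s:notation}.} dynamical systems. Denote by
$\sigma_\cT$ the maximal spectral type of $\cT$ on the space $L^2_0$
of functions with zero mean. Several results say that a typical
$\sigma_\cT$ has little additive structure. Stepin \cite{St} proved
that its convolution powers are mutually singular. Del Junco and
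Lema\'nczyk \cite{JL} extended this to convolutions of the spectral
types of powers of the automorphism. The Gaussian system defined by a
typical $\sigma_\cT$ has simple spectrum \cite{Ag}, \cite{LPconv}.
For a typical flow, $\sigma_\cT$ is singular to its images under all
invertible affine maps other than $\pm x$ \cite{DR}, \cite{FKL}. On
the other hand, a typical {\em measure} on an interval is carried by
an increasing union of Kronecker sets, see \cite{FKL}, and
Theorem~\ref{t:FS} prevents the symmetrization of such a measure from
being a maximal spectral type. To our knowledge, no system with
$\sigma_\cT$ carried by a symmetrized independent set was known.

Our main result says that the symmetry $x\mapsto-x$ is the only
relation which a carrier of $\sigma_\cT$ has to satisfy. It is a
dynamical counterpart of Mycielski's theorem \cite{My} on free perfect
sets. Put $J=[0,1/2]$ if $G=\Z$ and $J=[0,\infty)$ if $G=\R$. We
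regard $J$ as a subset of both $\R$ and $\widehat G$.

\begin{theorem}\label{t:main}
For each $m\geq1$ let $M_m\subset\R^m$ be a meager set. Then a typical
automorphism, a typical mixing automorphism and a typical flow $\cT$
have the following property. There is a $\sigma$-compact set
$E\subset J$ such that $\sigma_\cT$ is concentrated on $\widetilde E$
and
\[
(x_1,\dots,x_m)\notin M_m\quad\text{for all $m\geq 1$ and all distinct }
x_1,\dots,x_m\in E.
\]
In particular, $E$ can be taken algebraically independent over $\Q$,
and hence independent in $\widehat G$.
\end{theorem}

This gives a common explanation of the results quoted above.

\begin{corollary}\label{c:conv}
Let $\sigma=\sigma_\cT$, where $\cT$ is typical in any of the three
senses, and let $\sigma^{(k)}$ be the image of $\sigma$ under
$x\mapsto kx$, $k\geq1$. Then
$\sigma^{(k_1)}*\dots*\sigma^{(k_r)}\perp\sigma^{(l_1)}*\dots*\sigma^{(l_s)}$
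unless $(l_j)$ is a rearrangement of $(k_i)$, and the Gaussian system
defined by $\sigma$ has simple spectrum. For a typical flow,
$\sigma\perp\varphi_*\sigma$ for all non-constant real polynomials
$\varphi\neq\pm x$ simultaneously.
\end{corollary}

By Theorem~\ref{t:main}, even a two-valued mixing process can have its
spectral measure on a symmetrized $\sigma$-compact independent set.
For compact sets, however, some moment of a counterexample has to be
infinite. Indeed, the growth condition on the moments can be dropped
from Theorem~\ref{t:Pa}.

\begin{theorem}\label{t:moments}
Let $\cT$ be ergodic and let $K$ be compact and independent. If a real
function $f$ belongs to $L^p$ for all $p<\infty$, and $\sigma_f$ is
continuous and concentrated on $\widetilde K$, then the process
$(f\circ T_g)$ is Gaussian.
\end{theorem}

The scheme of the proof of Theorem~\ref{t:main} comes from the work of
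Fr\k{a}czek, Ku\l aga and Lema\'nczyk on self-similarities
\cite[Section~2]{FKL}, where it is attributed to K\"orner. One
approximates a measure by a finitely supported one, moves the atoms
off the forbidden varieties, and applies Baire's theorem. For a
dynamical system the middle step seems impossible: the atoms are
eigenvalues, they form a group, and they cannot be moved separately.
The new ingredient is Proposition~\ref{p:key}. It splits finitely many
eigenvalues into clusters in such a way that, after a small part of
the mass is discarded, points taken from different clusters can be
moved separately.

\section{Notation and basic results}\label{s:notation}

Actions of $\R$ are assumed to be measurable. The spectral measure of
$f\in L^2$ is normalized by
$\int e^{2\pi ig\xi}\,d\sigma_f(\xi)=\langle f\circ T_g,f\rangle$. We
write $P_C$ for the spectral projection of a Borel set
$C\subset\widehat G$. Since $P_C\bar f=\overline{P_{-C}f}$, the
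projection of a symmetric set preserves real functions. For $u\in\R$
put $|u|_*=\operatorname{dist}(u,\Z)$ if $G=\Z$, and $|u|_*=|u|$ if
$G=\R$. This also defines a map from $\widehat G$ onto $J$.

Fix an orthonormal basis $(f_j)_{j\geq1}$ of $L^2_0(X,\mu)$. A {\em
model} is a pair $(\cS,\pi)$, where $\cS$ is a measure-preserving
$G$-action on a non-atomic standard probability space $Y$ and
$\pi:Y\to X$ is a measure-preserving map. No equivariance is required.
To a model we attach a matrix function and two probability measures:
\begin{gather*}
c_{\cS,\pi}(g)=\big(\langle f_i\circ\pi\circ S_g,f_j\circ\pi\rangle\big)_{i,j\geq1},\\
\sigma_{\cS,\pi}=\sum_{j\geq1}2^{-j}\sigma_{f_j\circ\pi},\qquad
\tau_{\cS,\pi}=\text{the image of $\sigma_{\cS,\pi}$ under $|\cdot|_*$}.
\end{gather*}
We view $\tau_{\cS,\pi}$ as a measure on $\R$. Matrices are measured
in the norm $\|c\|=\sum_{i,j}2^{-i-j}|c_{ij}|$, so that
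$\|c_{\cS,\pi}(g)\|\leq1$. An action $\cT$ on $X$ is identified with
the model $(\cT,\mathrm{id})$, and then $\sigma_\cT$ represents its
maximal spectral type on $L^2_0$. If the matrix functions $c_n$ of a
sequence of models converge pointwise on $G$ to the matrix function
$c$ of a model, then the Fourier transforms of the corresponding
measures $\sigma_n$ converge pointwise to that of $\sigma$. Hence
$\tau_n\to\tau$ weakly, and
\begin{equation}\label{e:usc}
\limsup_{n\to\infty}\tau_n(\R\setminus U)\leq\tau(\R\setminus U)
\quad\text{for every open }U\subset\R.
\end{equation}

The set $\Act(G)$ of $G$-actions on $(X,\mu)$ is a Polish space in the
weak topology, which is the topology of uniform convergence of $c_\cT$
on compact subsets of $G$; see \cite{Ha}, \cite{DR}. An automorphism
$T$ is mixing if and only if $\|c_T(n)\|\to0$ as $|n|\to\infty$. By a
theorem of Tikhonov \cite{Ti}, the set $\Mix$ of mixing automorphisms
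is a Polish space in the topology of uniform convergence of $c_T$ on
the whole of $\Z$. The word ``typical'' refers to the spaces
$\Act(\Z)$, $\Mix$ and $\Act(\R)$.

The next three lemmas are standard. We include the short proofs.

\begin{lemma}\label{l:model}
For every model $(\cS,\pi)$ there are actions $\cT_n\in\Act(G)$,
isomorphic to $\cS$, such that $c_{\cT_n}\to c_{\cS,\pi}$ uniformly on
$G$.
\end{lemma}
\begin{proof}
Take a refining sequence of finite partitions of $X$ which generates
the $\sigma$-algebra. Choose an isomorphism $\Phi_n:Y\to X$ with
$\Phi_n^{-1}C=\pi^{-1}C$ for all atoms $C$ of the $n$-th partition.
Then $f\circ\Phi_n\to f\circ\pi$ in $L^2$ for each $f\in L^2(X,\mu)$.
The matrix function of $\cT_n=\Phi_n\cS\Phi_n^{-1}$ has entries
$\langle f_i\circ\Phi_n\circ S_g,f_j\circ\Phi_n\rangle$, and each of
them converges uniformly in $g$ to the required limit.
\end{proof}

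\begin{lemma}\label{l:conj}
If $\cS$ is a free $G$-action on a standard probability space $Y$,
then the actions isomorphic to $\cS$ are dense in $\Act(G)$. In
particular, $\Mix$ is dense in $\Act(\Z)$.
\end{lemma}
\begin{proof}
Let $\cT\in\Act(G)$ and let $N$ be a positive integer. By the Rokhlin
lemma (\cite{Ha} for $\Z$, \cite{Li} for $\R$) there is a tower
$\{S_ab:b\in B,\ a\in G\cap[0,N)\}$ of measure greater than $1-1/N$.
On it the measure is the product of a finite non-atomic measure on $B$
and Haar measure. Let $\kappa:B\to X$ send the normalized measure of
$B$ to $\mu$, and put $\pi(S_ab)=T_a\kappa(b)$. Outside the tower let
$\pi$ be any map sending the normalized measure to $\mu$. Then $\pi$
preserves the measure, and $\pi\circ S_g=T_g\circ\pi$ outside a set
$Y_g$ of measure at most $(1+|g|)/N$. The $(i,j)$ entries of
$c_{\cS,\pi}(g)$ and $c_\cT(g)$ differ by at most
$2\|1_{Y_g}\cdot f_j\circ\pi\|_2$. As $N\to\infty$, this tends to zero
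uniformly for $g$ in compact sets. Now apply Lemma~\ref{l:model}.
\end{proof}

\begin{lemma}\label{l:prod}
If $f,h\in L^4$ have spectral measures concentrated on compact sets
$C$ and $D$, then $\sigma_{fh}$ is concentrated on $C+D$.
\end{lemma}
\begin{proof}
For $\varphi\in L^1(G)$ put $\varphi*f=\int\varphi(g)f\circ T_g\,dg$.
This operator is bounded on each $L^p$, and on $L^2$ it is the
spectral multiplier
$\widehat\varphi(\xi)=\int\varphi(g)e^{2\pi ig\xi}\,dg$. Let
$\xi_0\notin C+D$. Choose $\varphi,\psi,\theta\in L^1(G)$ such that
$\widehat\varphi=1$ on $C$, $\widehat\psi=1$ on $D$,
$\widehat\theta(\xi_0)\neq0$ and $\widehat\theta=0$ on
$\supp\widehat\varphi+\supp\widehat\psi$. Since $f=\varphi*f$ and
$h=\psi*h$, we have
\[
\theta*(fh)=\iint k(a,b)\,(f\circ T_a)(h\circ T_b)\,da\,db,
\]
where $k(a,b)=\int\theta(g)\varphi(a-g)\psi(b-g)\,dg$. The Fourier
transform of $k$ is
$\widehat\theta(\xi+\xi')\widehat\varphi(\xi)\widehat\psi(\xi')=0$.
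Thus $\theta*(fh)=0$, and $\sigma_{fh}$ vanishes near $\xi_0$.
\end{proof}

The following observation links Theorem~\ref{t:main} to
problem~\eqref{problem}.

\begin{proposition}\label{p:L4}
Suppose that $\sigma_\cT$ is concentrated on $\widetilde E$, where $E$
is an independent Borel set. Then $\cT$ is weakly mixing. If
$K\subset E$ is compact, then no non-zero function, real or complex,
with spectral measure concentrated on $\widetilde K$ belongs to $L^4$.
\end{proposition}
\begin{proof}
After collecting equal terms in an expression $\pm x\pm y\pm z$ with
$x,y,z\in E$, the coefficients have an odd sum, so they do not all
vanish. Therefore
\begin{equation}\label{e:sumfree}
(\widetilde E+\widetilde E)\cap\widetilde E=\emptyset.
\end{equation}
Since $0\notin\widetilde E$, the action is ergodic. If $\xi\neq0$ were
an eigenvalue, then $\xi\in\widetilde E$, and $2\xi$ would be a
non-zero eigenvalue too. This contradicts \eqref{e:sumfree}, so $\cT$
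is weakly mixing.

Let $0\neq f\in L^4$ have its spectral measure on $\widetilde K$. By
Lemma~\ref{l:prod}, the spectral measure of $(f\circ T_g)\bar f$ is
concentrated on $\widetilde K+\widetilde K$. This set is
$\sigma_\cT$-null by \eqref{e:sumfree}, so $(f\circ T_g)\bar f$ is
constant for each $g$. Taking $g=0$ shows that $|f|$ is a non-zero
constant. Hence $f$ is an eigenfunction, and its eigenvalue lies in
$\widetilde K$. This is a contradiction.
\end{proof}

\section{Auxiliary lemmas}

For $x\in\Z^d$ let $\chi_x(t)=e^{2\pi i\,x\cdot t}$, $t\in\T^d$. For
$f\in L^2(\T^d)$ let $\nu_f$ be the measure on $\Z^d$ given by
$\nu_f(\{x\})=|\widehat f(x)|^2$. By a {\em shear} we mean a map
\[
\Theta:\T^d\times\T^{d'}\to\T^d,\qquad\Theta(t,s)=t+\Psi(s),
\]
where $\Psi:\T^{d'}\to\T^d$ is continuous. A shear sends Haar measure
to Haar measure. A composition of shears is a shear, since
\[
\Theta\big(t+\Psi_1(s'),s+\Psi_2(s')\big)=t+\Psi_1(s')+\Psi(s+\Psi_2(s')).
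\]
The probability measure $\nu_{\chi_x\circ\Theta}$ is concentrated on
$\{x\}\times\Z^{d'}$. These sets are disjoint for different $x$, so
\begin{equation}\label{e:mixture}
\nu_{f\circ\Theta}=\sum_{x\in\Z^d}\nu_f(\{x\})\,\nu_{\chi_x\circ\Theta}.
\end{equation}

Let $A_1,\dots,A_m$ be non-empty finite subsets of $\Z^d$ and let
$0<\rho<1$. We call this sequence
\begin{itemize}
\item {\em $\rho$-separated} if for every $k$ and $x\in A_k$ there is
$v\in\R^d$ such that $v\cdot x=1$ and $|v\cdot y|\leq\rho$ for all
$y\in A_1\cup\dots\cup A_{k-1}$;
\item {\em $\rho$-dominant} if for every $k$ and $x\in A_k$ there is a
non-empty set $I$ of coordinates such that $x_i\neq0$ for all $i\in I$
and $\sum_{i\in I}|y_i|\leq\rho|I|$ for all
$y\in A_1\cup\dots\cup A_{k-1}$.
\end{itemize}
The members of a $\rho$-separated sequence are pairwise disjoint.

\begin{lemma}\label{l:dom}
A $\rho$-dominant sequence $A_1,\dots,A_m$ is $\rho$-separated. If in
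addition $(m-1)\rho<1$, then any vectors $x^1\in A_1,\dots,x^m\in A_m$
are linearly independent.
\end{lemma}
\begin{proof}
Let $I$ correspond to $x\in A_k$. Put
$v_i=\operatorname{sgn}(x_i)/\sum_{l\in I}|x_l|$ for $i\in I$, and
$v_i=0$ otherwise. Since $\sum_{l\in I}|x_l|\geq|I|$, this $v$ has the
required properties.

For the second claim let $I$ correspond to $x^k$. Then
\[
\sum_{i\in I}\sum_{j<k}|x^j_i|\leq(m-1)\rho|I|<|I|.
\]
All entries are integers, so for some $i\in I$ we have $x^j_i=0$ for
all $j<k$, while $x^k_i\neq0$. Thus $x^k$ is not in the span of
$x^1,\dots,x^{k-1}$.
\end{proof}

The next lemma says that one shear almost squares the constant $\rho$.

\begin{lemma}\label{l:square}
Let $A_1,\dots,A_m\subset\Z^d$ be $\rho$-separated, with union $A$.
Let $\rho^2<\rho'<1$ and $0<\eta<1$. Then there are a shear
$\Theta:\T^d\times\T^{d'}\to\T^d$ and finite sets
$B_x\subset\{x\}\times\Z^{d'}$, $x\in A$, such that
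$\nu_{\chi_x\circ\Theta}(B_x)>1-\eta$ and the sequence
$A'_k=\bigcup_{x\in A_k}B_x$, $1\leq k\leq m$, is $\rho'$-dominant.
\end{lemma}
\begin{proof}
For $b\in\R$ put $h_b(s)=\exp(i\sqrt2\,b\cos2\pi s)$, $s\in\T$. Let
$Z_b$ be an integer random variable with law $\nu_{h_b}$. By
Parseval's identity,
\begin{equation}\label{e:second}
\mathbb P(Z_b\neq0)\leq\mathbb E|Z_b|\leq\mathbb EZ_b^2
=\frac1{4\pi^2}\int_0^1|h_b'(s)|^2\,ds=b^2.
\end{equation}
Moreover $\int h_b=1-b^2/2+O(b^4)$, so that
\begin{equation}\label{e:nonzero}
\mathbb P(Z_b\neq0)=b^2+O(b^4)\quad\text{as }b\to0.
\end{equation}

Choose $0<\delta<1/2$ with $\rho^2+\delta\leq\rho'(1-2\delta)$, and
then $\lambda>0$ with $|A|/(\delta^2\lambda)<\eta$. By
\eqref{e:nonzero} we can take $n$ so large that $a=\sqrt{\lambda/n}$
satisfies
\begin{equation}\label{e:n}
n\,\mathbb P(Z_a\neq0)\geq(1-\delta)\lambda.
\end{equation}
For each $u\in A$ fix a vector $v_u$ as in the definition of
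$\rho$-separation. Let $d'=n|A|$, and index the new coordinates by the
pairs $(u,i)$ with $u\in A$ and $1\leq i\leq n$. Define
\[
\Theta(t,s)=t+\frac{\sqrt2\,a}{2\pi}\sum_{u\in A}
\Big(\sum_{i=1}^n\cos2\pi s_{u,i}\Big)v_u\pmod{\Z^d}.
\]
Then
\[
\chi_x(\Theta(t,s))=\chi_x(t)\prod_{u\in A}\prod_{i=1}^n
h_{a\,v_u\cdot x}(s_{u,i}).
\]
In other words, $\nu_{\chi_x\circ\Theta}$ is the law of a vector
$(x,z)$ in which the $z_{u,i}$ are independent and $z_{u,i}$ is
distributed as $Z_{a\,v_u\cdot x}$.

For $x\in A_k$ consider the conditions
\begin{align}
&\#\{i:z_{x,i}\neq0\}\geq(1-2\delta)\lambda,\label{e:many}\\
&\sum_{i=1}^n|z_{u,i}|\leq(\rho^2+\delta)\lambda
\quad\text{for each }u\in A_{k+1}\cup\dots\cup A_m.\label{e:few}
\end{align}
Since $v_x\cdot x=1$, the variable in \eqref{e:many} has mean at least
$(1-\delta)\lambda$ by \eqref{e:n}, and variance at most $\lambda$ by
\eqref{e:second}. For $u$ as in \eqref{e:few} we have
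$|v_u\cdot x|\leq\rho$. So by \eqref{e:second} the sum in
\eqref{e:few} has mean at most $\rho^2\lambda$ and variance at most
$\lambda$. By Chebyshev's inequality, each of these at most $|A|$
conditions fails with probability at most $1/(\delta^2\lambda)$. Hence
there is a finite set $B_x$ of points $(x,z)$ satisfying all of them
with $\nu_{\chi_x\circ\Theta}(B_x)>1-\eta$.

Let $(x,z)\in B_x$ with $x\in A_k$, and put
$I=\{(x,i):z_{x,i}\neq0\}$. This set is non-empty by \eqref{e:many}.
Let $(y,z')\in B_y$ with $y\in A_j$, $j<k$. Condition \eqref{e:few}
for $y$, with $u=x$, gives
\[
\sum_{(x,i)\in I}|z'_{x,i}|\leq(\rho^2+\delta)\lambda
\leq\rho'(1-2\delta)\lambda\leq\rho'|I|.
\]
Thus the new sequence is $\rho'$-dominant.
\end{proof}

\begin{proposition}\label{p:key}
Let $F\subset\Z^d$ be a non-empty finite set with
$F\cap-F=\emptyset$, and let $0<\eta<1$. Then there are a shear
$\Theta:\T^D\to\T^d$ and finite sets
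$B_x\subset\{x\}\times\Z^{D-d}$, $x\in F$, such that
\begin{itemize}
\item[(i)] $\nu_{\chi_x\circ\Theta}(B_x)>1-\eta$ for all $x\in F$;
\item[(ii)] every family $(z^x)_{x\in F}$ with $z^x\in B_x$ is
linearly independent in $\R^D$.
\end{itemize}
\end{proposition}
\begin{proof}
For $v\in\R^d$ outside finitely many hyperplanes, the numbers
$|v\cdot x|$, $x\in F$, are positive and distinct. Enumerate
$F=\{x^1,\dots,x^m\}$ so that they increase. The vectors
$v/(v\cdot x^k)$ show that the singletons $A^0_k=\{x^k\}$ form a
$\rho_0$-separated sequence for some $0<\rho_0<1$. Put
$\rho_{l+1}=\rho_l^{3/2}$ and choose $r\geq1$ with $(m-1)\rho_r<1$.

Apply Lemma~\ref{l:square} $r$ times, each time with $\eta/r$ in place
of $\eta$. The $l$-th step turns the $\rho_{l-1}$-separated sequence
$(A^{l-1}_k)$ into a $\rho_l$-dominant sequence $(A^l_k)$ by means of
a shear $\Theta_l$. By Lemma~\ref{l:dom} the new sequence is
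$\rho_l$-separated, so the next step can be made. Set
$\Theta=\Theta_1\circ\dots\circ\Theta_r$ and $B_{x^k}=A^r_k$. By
\eqref{e:mixture} and induction,
\[
\nu_{\chi_{x^k}\circ\Theta}(A^r_k)>(1-\eta/r)^r\geq1-\eta.
\]
This proves (i), and (ii) follows from Lemma~\ref{l:dom}.
\end{proof}

\begin{remark}
Behind Lemma~\ref{l:square} is the classical fact that, for a standard
Gaussian variable $\gamma$ and large $b$, the function $e^{ib\gamma}$
lives mostly in the Wiener chaoses of order close to $b^2$. The order
is quadratic in $b$, whereas frequencies of characters add linearly.
Note that the functions $\chi_x\circ\Theta$ still satisfy all the
multiplicative relations of the characters $\chi_x$. This does not
contradict (ii), because the discarded parts are small only in $L^2$.
\end{remark}

We now turn to the category argument. A {\em test of order $m$} is a
compact nowhere dense set $R\subset\R^m$ each point of which has
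pairwise distinct coordinates. A set $U\subset\R$ is {\em $R$-free} if
$U^m\cap R=\emptyset$. Since $R$ is compact, every finite $R$-free set
has an open $R$-free neighborhood. For $k\geq1$ and $\vep>0$ let
$\cO_k(R,\vep)$ be the set of all $(\cT_1,\dots,\cT_k)\in\Act(G)^k$
for which there is an open $R$-free set $U$ with
\[
\tau_{\cT_l}(\R\setminus U)<\vep,\qquad l=1,\dots,k.
\]

\begin{lemma}\label{l:dense}
The set $\cO_k(R,\vep)$ is open and dense in $\Act(G)^k$.
\end{lemma}
\begin{proof}
Openness follows from \eqref{e:usc}. Let $\alpha=(\sqrt2,\sqrt3)$. The
action $t\mapsto t+g\alpha$ of $G$ on $\T^2$ is free. By
Lemma~\ref{l:conj}, it is enough to approximate tuples
$(\cT_1,\dots,\cT_k)$ in which each $\cT_l$ is the image of this
action under an isomorphism $\iota_l:\T^2\to X$.

The measures $w_l=\sum_j2^{-j}\nu_{f_j\circ\iota_l}$ are probabilities
on $\Z^2\setminus\{0\}$. Take $0<\eta<\min(1,\vep/2)$ and a finite set
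$F\subset\Z^2$ with $F\cap-F=\emptyset$ and $w_l(F\cup-F)>1-\eta$ for
all $l$. Let $\Theta:\T^D\to\T^2$ and $B_x$ be given by
Proposition~\ref{p:key}, and put $B=\bigcup_{x\in F}B_x$. For
$\beta\in\R^D$ let $\cS^\beta$ be the action $y\mapsto y+g\beta$ on
$\T^D$. We consider the models $(\cS^\beta,\pi_l)$, where
$\pi_l=\iota_l\circ\Theta$.

The matrix $c_{\cS^\beta,\pi_l}(g)$ is a continuous function of
$g\beta\in\T^D$. For $\beta_0=(\alpha,0)$ we have
$\Theta(y+g\beta_0)=\Theta(y)+g\alpha$. Therefore
\begin{equation}\label{e:beta}
c_{\cS^\beta,\pi_l}\to c_{\cT_l}\quad
\text{uniformly on compact sets as }\beta\to\beta_0.
\end{equation}
By \eqref{e:mixture}, $\tau_{\cS^\beta,\pi_l}$ is the image of
$\sum_xw_l(\{x\})\nu_{\chi_x\circ\Theta}$ under
$z\mapsto|z\cdot\beta|_*$. Complex conjugation shows that
$\nu_{\chi_{-x}\circ\Theta}(-B_x)=\nu_{\chi_x\circ\Theta}(B_x)$. So
the finite set $\Lambda_\beta=\{|z\cdot\beta|_*:z\in B\}$ satisfies
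\begin{equation}\label{e:mass}
\tau_{\cS^\beta,\pi_l}(\Lambda_\beta)>(1-\eta)^2>1-\vep,
\qquad l=1,\dots,k.
\end{equation}

We claim that $\Lambda_\beta$ is $R$-free for some $\beta$ arbitrarily
close to $\beta_0$. Let $m$ be the order of $R$. By compactness, there
is $\delta>0$ such that any two coordinates of any point of $R$ differ
by at least $\delta$. Let $\mathcal N$ be an open neighborhood of
$\beta_0$ so small that $|z\cdot\beta-x\cdot\alpha|<\delta/2$ for all
$\beta\in\mathcal N$, $x\in F$ and $z\in B_x$. Fix $z^1,\dots,z^m\in B$
and consider the set
\begin{equation}\label{e:bad}
\{\beta\in\mathcal N:(|z^1\cdot\beta|_*,\dots,|z^m\cdot\beta|_*)\in R\},
\end{equation}
which is closed in $\mathcal N$. If two of the $z^i$ lie in the same
$B_x$, then the corresponding coordinates differ by less than
$\delta$, and the set \eqref{e:bad} is empty. Otherwise
$z^1,\dots,z^m$ are linearly independent by
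Proposition~\ref{p:key}(ii), so $\beta\mapsto(z^i\cdot\beta)_i$ is an
open map onto $\R^m$. The map $|\cdot|_*$ is piecewise isometric.
Hence the image of any non-empty open set under
$\beta\mapsto(|z^i\cdot\beta|_*)_i$ has interior points and is not
contained in $R$. Thus the set \eqref{e:bad} is nowhere dense. There
are finitely many such sets, and the claim follows.

Take such a $\beta$ and an open $R$-free set $U\supset\Lambda_\beta$.
By Lemma~\ref{l:model}, \eqref{e:usc} and \eqref{e:mass}, there are
$\cT'_l\in\Act(G)$ with $\tau_{\cT'_l}(\R\setminus U)<\vep$ and with
$c_{\cT'_l}$ uniformly as close to $c_{\cS^\beta,\pi_l}$ as we wish.
Together with \eqref{e:beta}, this proves density.
\end{proof}

To pass to mixing automorphisms we change only a small part of the
space at a time, and we let the changes affect disjoint ranges of
times. The same device is familiar from constructions of measures on
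thin sets with Fourier transform vanishing at infinity, see for
instance \cite{KeLo}.

\begin{lemma}\label{l:mix}
For every test $R$ and $\vep_0>0$, the set $\cO_1(R,\vep_0)\cap\Mix$
is open and dense in $\Mix$.
\end{lemma}
\begin{proof}
The set is open, because the topology of $\Mix$ is finer than the weak
one. Fix $T\in\Mix$ and $0<\vep<\min(1,\vep_0)$. Let $m$ be the order
of $R$ and take an integer $L>m/\vep$. Let $I_1,\dots,I_q$ be all the
$m$-element subsets of $\{1,\dots,L\}$, and put $\eta=\vep/q$.

{\em Step 1.} We construct mixing automorphisms $T_{p,l}$, for
$0\leq p\leq q$ and $1\leq l\leq L$, integers $0<N_0<\dots<N_q$ and
open $R$-free sets $U_1,\dots,U_q$, such that $T_{0,l}=T$ and
\begin{itemize}
\item[(a)] $\|c_{T_{p,l}}(n)\|<\vep$ for all $l$ and $|n|>N_p$;
\item[(b)] $T_{p,l}=T_{p-1,l}$ for $p\geq1$ and $l\notin I_p$;
\item[(c)] $\|c_{T_{p,l}}(n)-c_{T_{p-1,l}}(n)\|<\eta$ for $p\geq1$,
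all $l$ and $|n|\leq N_{p-1}$;
\item[(d)] $\tau_{T_{p,l}}(\R\setminus U_{p'})<\eta$ whenever
$1\leq p'\leq p$ and $l\in I_{p'}$.
\end{itemize}
At each stage $N_p$ is chosen last, and it exists by mixing. Suppose
that stage $p-1$ is complete. Condition (c), together with (d) for
$p'<p$, defines an open set of tuples $(T_{p,l})_{l\in I_p}$ in
$\Act(\Z)^m$. This set contains $(T_{p-1,l})_{l\in I_p}$. By
Lemma~\ref{l:dense} it meets $\cO_m(R,\eta)$ in a non-empty open set,
and by Lemma~\ref{l:conj} the latter contains a tuple of mixing
automorphisms. This gives $T_{p,l}$ for $l\in I_p$ and the set $U_p$.
The remaining $T_{p,l}$ are defined by (b).

{\em Step 2.} Put
\[
\bar c=\frac1L\sum_{l=1}^Lc_{T_{q,l}},\qquad
\bar\tau=\frac1L\sum_{l=1}^L\tau_{T_{q,l}},\qquad
U=\bigcup_{l=1}^L\ \bigcap_{p:\,l\in I_p}U_p.
\]
The set $U$ is open. Any $m$ indices $l$ lie in a common $I_p$, so any
$m$ points of $U$ lie in a common $U_p$. Hence $U$ is $R$-free. By
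(d),
\begin{equation}\label{e:taubar}
\bar\tau(\R\setminus U)<q\eta=\vep.
\end{equation}
For $|n|\leq N_0$, condition (c) gives
$\|\bar c(n)-c_T(n)\|\leq\vep$. If $N_{p-1}<|n|\leq N_p$ and
$l\notin I_p$, then (c), (b) and (a) give
\[
\|c_{T_{q,l}}(n)\|\leq\|c_{T_{p,l}}(n)\|+\vep
=\|c_{T_{p-1,l}}(n)\|+\vep<2\vep.
\]
So in this range $\|\bar c(n)\|\leq2\vep+m/L<3\vep$. For $|n|>N_q$ we
have $\|\bar c(n)\|<\vep$. Since $\|c_T(n)\|<\vep$ for $|n|>N_0$, we
conclude that
\begin{equation}\label{e:cbar}
\sup_{n\in\Z}\|\bar c(n)-c_T(n)\|\leq4\vep.
\end{equation}

{\em Step 3.} The function $\bar c$ and the measure $\bar\tau$ are
those of the non-ergodic model given by $S_0(x,l)=(T_{q,l}x,l)$ on
$Y_0=X\times\{1,\dots,L\}$ and the projection to $X$. Here $Y_0$
carries the product of $\mu$ and the uniform measure. For $0<r<1$
consider the stationary Markov chain $(y_n)_{n\in\Z}$ on $Y_0$ with
transition operator
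\[
Qh=r\,h\circ S_0+(1-r)\int h.
\]
On functions with zero mean, $Q^nh=r^nh\circ S_0^n$. By the Markov
property, the correlations of bounded functions of finitely many
coordinates are $O(r^{|n|})$. Thus the shift $S$ on the path space is
mixing. Let $\pi$ be the $X$-coordinate of $y_0$. Then
$c_{S,\pi}(n)=r^{|n|}\bar c(n)$, and since $\|\bar c(n)\|\to0$, this
converges to $\bar c$ uniformly as $r\to1$.

By Lemma~\ref{l:model} there are therefore $T'_j\in\Mix$ with
$c_{T'_j}\to\bar c$ uniformly. By \eqref{e:usc} and \eqref{e:taubar},
$T'_j\in\cO_1(R,\vep_0)$ for large $j$. By \eqref{e:cbar}, also
$\sup_n\|c_{T'_j}(n)-c_T(n)\|<5\vep$ for large $j$. As $\vep$ was
arbitrarily small, density follows.
\end{proof}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Cover each $M_m$ by countably many closed nowhere dense sets, and
intersect these with the compact sets
\[
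\{u\in[-n,n]^m:|u_i-u_j|\geq1/n\text{ for }i\neq j\},\qquad n\geq1.
\]
We obtain countably many tests which cover all points with distinct
coordinates of all the sets $M_m$. List these tests as
$R_1,R_2,\dots$ so that each occurs infinitely often. By
Lemmas~\ref{l:dense} and~\ref{l:mix} and Baire's theorem, the set
$\bigcap_j\cO_1(R_j,2^{-j})$ is a dense $G_\delta$ in $\Act(G)$, and
for $G=\Z$ its intersection with $\Mix$ is a dense $G_\delta$ in
$\Mix$.

Let $\cT$ belong to this set. Choose open $R_j$-free sets $U_j$ with
$\tau_\cT(\R\setminus U_j)<2^{-j}$. By the Borel--Cantelli lemma, the
set $J\cap\bigcup_n\bigcap_{j\geq n}U_j$ has full $\tau_\cT$-measure.
Let $E$ be a $\sigma$-compact subset of it which still has full
measure. Then $\sigma_\cT$ is concentrated on $\widetilde E$. Suppose
that distinct points $x_1,\dots,x_m\in E$ satisfy
$(x_1,\dots,x_m)\in M_m$. This tuple lies in $R_j$ for infinitely many
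$j$, and in $U_j^m$ for all large $j$. This contradicts the
$R_j$-freeness of $U_j$.

For the last assertion, add to $M_m$ the zero sets of all non-zero
polynomials in $m$ variables with rational coefficients. A non-trivial
relation $\sum k_ix_i=0$ in $\widehat G$ says that $\sum k_ix_i$ is an
integer, so it is excluded by algebraic independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
By Theorem~\ref{t:main} there is a mixing automorphism, and also a
flow, whose maximal spectral type is concentrated on $\widetilde E$
with $E$ independent and $\sigma$-compact. Let $h\in L^2_0$ be real
and non-zero. As compact sets $K$ increase to $E$, the real functions
$f=P_{\widetilde K}h$ converge to $h$ in $L^2$, so they are eventually
non-zero. By Proposition~\ref{p:L4}, $\sigma_f$ is then continuous and
$f\notin L^4$. This answers \eqref{problem} for both groups.

Now represent a given centered stationary sequence as $(h\circ S^n)$
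with $S\in\Act(\Z)$, taking a product with a non-atomic space if
necessary. By Lemma~\ref{l:conj} there are isomorphic copies $T_j$ of
the above mixing automorphism with $T_j\to S$ weakly. The first
paragraph, applied to $T_j$, gives functions $h_j$ of the required
kind with $\|h_j-h\|_2<1/j$. Then $h_j\circ T_j^n\to h\circ S^n$ in
$L^2$ for every $n$, so the finite-dimensional distributions converge.
\end{proof}

\begin{remark}
Let $\cT$ and $E$ be as in Proposition~\ref{p:L4}, and let
$K\subset E$ be compact with $\sigma_\cT(K)>0$. The non-zero functions
in the range of $P_K$ disprove the version of \eqref{problem} for
complex functions with spectral measure on $K$ itself. By
Theorem~\ref{t:Pa}, such a $K$ is never a Helson set. So
Theorem~\ref{t:main} cannot be improved to give a countable union of
Helson sets.

Also, the $\sigma$-compact group $H$ generated by $K$ meets
$\widetilde E$ exactly in $\widetilde K$. The range of $P_H$ is
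therefore infinite-dimensional, but its only bounded elements are the
constants. Thus the spectral subspace of a Borel subgroup need not be
the $L^2$ space of a factor.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:conv}]
Let $E$ be the algebraically independent set from
Theorem~\ref{t:main}. By Proposition~\ref{p:L4}, $\sigma$ is
continuous. So $\sigma^{(k_1)}*\dots*\sigma^{(k_r)}$ is concentrated
on the set of sums $\pm k_1x_1\pm\dots\pm k_rx_r$ with distinct
$x_i\in E$. By independence, such a sum determines $(k_i)$ up to
order. This proves the first assertion. A continuous measure on a
symmetrized independent set defines a Gaussian system with simple
spectrum \cite[Chapter~14]{CFS}, which gives the second.

Let $G=\R$ and let $\varphi\neq\pm x$ be a non-constant polynomial
with $n$ real coefficients. It is enough to show that
$\{x\in\widetilde E:\varphi(x)\in\widetilde E\}$ is finite. Suppose
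that it is not. The map $\varphi$ is finite-to-one, and
$\varphi(x)=\pm x$ has finitely many solutions. So we can choose
$x_1,\dots,x_{n+1}$ in this set for which the $2n+2$ numbers $|x_i|$,
$|\varphi(x_i)|$ are distinct. They belong to $E$, so they are
algebraically independent. But they lie in the field generated by the
$x_i$ and the coefficients of $\varphi$, whose transcendence degree is
at most $2n+1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:moments}]
Real linear combinations of the functions $f\circ T_g$ satisfy the
same assumptions as $f$. So it is enough to show that $f$ is Gaussian.
Put $s^2=\int f^2\,d\mu$.

By independence, $K$ is disjoint from $-K$ and contains no interval.
Given $\delta>0$, split $K$ into disjoint compact sets $C_1,\dots,C_N$
of diameter at most $\delta$, and put $u_j=P_{C_j}f$. Then
$f=\sum_j(u_j+\bar u_j)$. We have $u_j=\varphi_j*f$ for any
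$\varphi_j\in L^1(G)$ whose transform is $1$ on $C_j$ and $0$ on
$\widetilde K\setminus C_j$. Hence $u_j\in L^p$ for all $p<\infty$.
Set
\[
V=2\sum_j|u_j|^2,\qquad W=4\sum_j|u_j|^4.
\]
Independence of $K$ implies the following:
\begin{equation}\label{e:balance}
\begin{array}{l}
\text{if $\pm x_1\pm\dots\pm x_r=0$ with $x_i\in K$, then for each $j$}\\
\text{the signs of the terms from $C_j$ add up to zero.}
\end{array}
\end{equation}

We first show that
\begin{equation}\label{e:VW}
V\to s^2\text{ in }L^2\quad\text{and}\quad W\to0\text{ in }L^1
\quad\text{as }\delta\to0.
\end{equation}
Let $D_j=C_j-C_j$ and $D=\bigcup_jD_j$. By Lemma~\ref{l:prod}, the
spectral measure of $|u_j|^2$ is concentrated on $D_j$. By the same
lemma and \eqref{e:balance}, the spectral measures of all other terms
in the expansion of $f^2$ vanish on $D$. So $V=P_D(f^2)$, and
ergodicity gives
\[
\|V-s^2\|_2^2\leq\sigma_{f^2}(\{\xi:0<|\xi|_*\leq\delta\})\to0.
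\]
For $i\neq j$ we have $D_i\cap D_j=\{0\}$ by independence. Thus the
functions $|u_j|^2-\sigma_f(C_j)$ are pairwise orthogonal, and
\[
\int W\,d\mu=\|V-s^2\|_2^2+4\sum_j\sigma_f(C_j)^2.
\]
Since $\sigma_f$ is continuous, \eqref{e:VW} follows.

By Lemma~\ref{l:prod} and \eqref{e:balance}, a monomial
$\prod_ju_j^{a_j}\bar u_j^{\,b_j}$ has zero integral unless $a_j=b_j$
for all $j$. Consequently the moments of $f$ do not change when the
$u_j$ are multiplied by independent uniform phases. This means that
\[
\int f^r\,d\mu=\int\mathbb E\Big(\sum_j\sqrt2\,|u_j|\,\zeta_j\Big)^r d\mu,
\]
where $\zeta_j=\sqrt2\cos2\pi\theta_j$, the $\theta_j$ are independent
and uniform on $\T$, and $\mathbb E$ is the average over the
$\theta_j$. The $\zeta_j$ are symmetric, have variance one, and
satisfy $\mathbb E\zeta_j^{2k}=2^{-k}\binom{2k}{k}\leq(2k-1)!!$. In
particular, the odd moments of $f$ vanish. For $r=2n\geq4$ we have
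\begin{equation}\label{e:sandwich}
V^n-\binom n2V^{n-2}W\leq
\frac1{(2n-1)!!}\,\mathbb E\Big(\sum_j\sqrt2\,|u_j|\,\zeta_j\Big)^{2n}
\leq V^n.
\end{equation}
The upper bound is a termwise comparison with Gaussian variables. The
lower bound is obtained by keeping only the terms in which $n$
distinct indices occur twice each.

By Jensen's inequality, the expectation in \eqref{e:sandwich} is also
at least $V^n$. So $\int V^n\,d\mu\leq\int f^{2n}\,d\mu$. Thus $V$,
and also $W\leq V^2$, are bounded in every $L^p$, $p<\infty$,
uniformly in $\delta$. It follows that the convergence in
\eqref{e:VW} holds in every such $L^p$. Integrating
\eqref{e:sandwich} and letting $\delta\to0$, we get
$\int f^{2n}\,d\mu=(2n-1)!!\,s^{2n}$. A normal law is determined by
its moments, so $f$ is Gaussian.
\end{proof}

\paragraph{\underline{Question}}
Is there a finite $p$ such that Theorem~\ref{t:moments} holds under
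the sole moment assumption $f\in L^p$?
\\
Theorem~\ref{t:counter} excludes $p=2$, while by
Proposition~\ref{p:L4} the examples constructed here never belong to
$L^4$.

\begin{thebibliography}{99}

\bibitem{Ag} O.~N. Ageev, {\em Mixing with staircase multiplicity
functions}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 1687--1700.

\bibitem{CFS} I.~P. Cornfeld, S.~V. Fomin, Ya.~G. Sinai, {\em Ergodic
Theory}, Springer, New York, 1982.

\bibitem{DR} A.~I. Danilenko, V.~V. Ryzhikov, {\em On
self-similarities of ergodic flows}, Proc. London Math. Soc. {\bf 104}
(2012), 431--454.

\bibitem{FS} C. Foia\c{s}, \c{S}. Str\u{a}til\u{a}, {\em Ensembles de
Kronecker dans la th\'eorie ergodique}, C. R. Acad. Sci. Paris S\'er.
A {\bf 267} (1968), 166--168.

\bibitem{FKL} K. Fr\k{a}czek, J. Ku\l aga, M. Lema\'nczyk, {\em On the
self-similarity problem for Gaussian-Kronecker flows},
arXiv:1201.5733.

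\bibitem{Ha} P.~R. Halmos, {\em Lectures on Ergodic Theory},
Mathematical Society of Japan, Tokyo, 1956.

\bibitem{JL} A. del Junco, M. Lema\'nczyk, {\em Generic spectral
properties of measure-preserving maps and applications}, Proc. Amer.
Math. Soc. {\bf 115} (1992), 725--736.

\bibitem{KL} A. Kanigowski, M. Lema\'nczyk, {\em Spectral theory of
dynamical systems}, arXiv:2006.11616.

\bibitem{KeLo} A.~S. Kechris, A. Louveau, {\em Descriptive Set Theory
and the Structure of Sets of Uniqueness}, Cambridge University Press,
Cambridge, 1987.

\bibitem{LP} M. Lema\'nczyk, F. Parreau, {\em On the disjointness
problem for Gaussian automorphisms}, Proc. Amer. Math. Soc. {\bf 127}
(1999), 2073--2081.

\bibitem{LPconv} M. Lema\'nczyk, F. Parreau, {\em Special flows over
irrational rotations with the simple convolutions property}, preprint.

\bibitem{Li} D.~A. Lind, {\em Locally compact measure preserving
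flows}, Adv. Math. {\bf 15} (1975), 175--193.

\bibitem{My} J. Mycielski, {\em Independent sets in topological
algebras}, Fund. Math. {\bf 55} (1964), 139--147.

\bibitem{Pa} F. Parreau, {\em On the Foia\c{s} and Stratila theorem},
arXiv:2312.07968.

\bibitem{Ru} W. Rudin, {\em Fourier--Stieltjes transforms of measures
on independent sets}, Bull. Amer. Math. Soc. {\bf 66} (1960),
199--202.

\bibitem{St} A.~M. Stepin, {\em Spectral properties of generic
dynamical systems}, Math. USSR-Izv. {\bf 29} (1987), 159--192.

\bibitem{Ti} S.~V. Tikhonov, {\em A complete metric in the set of
mixing transformations}, Sb. Math. {\bf 198} (2007), 575--596.

\end{thebibliography}

\end{document}
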